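\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Words percolate before clusters on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{percolation of words} of Benjamini and Kesten, one asks which binary sequences can be read along self-avoiding paths in Bernoulli site percolation. De Lima and Sidoravicius conjectured that a random word is never seen when both colors are subcritical. We disprove this on $\ZZ^2$: a word with independent letters and a small density $\ve$ of $0$'s is almost surely seen whenever $|p-p_c|\le\ve^{C}$.

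We also show that this word is not seen for $p\le p_c-\ve^{1/C}$. Below $p_c$, it can therefore be made to percolate by \emph{increasing} the frequency of the rarer color. Finally, we exhibit a family of words of positive entropy, containing periodic words, which are seen simultaneously although all clusters are finite.
\end{abstract}

\section{Introduction}

\subsection*{Percolation of words}

Give each vertex $v$ of $\ZZ^2$ a state $\omega_v$, equal to $1$ with probability $p$ and to $0$ otherwise, independently. Let $p_c$ be the critical value of this site percolation process. Since $p_c>\frac12$ (see \cite{BE}), the interval $(1-p_c,p_c)$ is not empty. For $p$ in this interval, the clusters of both colors are finite, and their sizes have exponential tails.

Following Benjamini and Kesten \cite{BK}, an infinite word $\xi\in\Xi:=\{0,1\}^{\NN}$ is \emph{seen from $v$} if some self-avoiding path $v=v_0\sim v_1\sim\cdots$ satisfies $\omega_{v_i}=\xi_i$ for all $i\ge0$. We write $S_\infty$ for the random set of words seen from at least one vertex. Usual percolation is the case of the two constant words.

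The general tool for seeing other words is Wierman's coupling \cite{W89}, by which every word is at least as easy to see as the less likely constant word. It is the starting point of the theorem of Nolin, Tassion and Teixeira \cite{NTT}, that \emph{all} words are seen on $\ZZ^d$, $d\ge3$, when both colors are supercritical. The coupling gives nothing when no color percolates.

The expected picture is the classification conjecture of de Lima and Sidoravicius \cite[Section 1.2]{HLNS}. For a graph of bounded degree with $p_c>\frac12$, its part I.(b) reads as follows: \emph{if $p\in(1-p_c,p_c)$, then a word with i.i.d.\ letters is almost surely not seen, whatever the law of the letters.} Open Problem 1 of \cite{HLNS} asks whether this holds in general, or only under additional assumptions on the graph.

\subsection*{Main result: words without infinite clusters}

We show that the prediction already fails on the square lattice. Let $\nu_\ve$ be the product measure on $\Xi$ under which each letter is $0$ with probability $\ve$.

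\begin{theorem}\label{thm:main}
On $\ZZ^2$, there exist $p\in(1-p_c,p_c)$ and $\ve\in(0,1)$ such that
\[
\PP_p\big(\nu_\ve(S_\infty)=1\big)=1.
\]
\end{theorem}

Theorem~\ref{thm:strong} below is stronger, and locates the boundary of this new phase between two power laws. There are constants $\ve_0$ and $C_0$ such that, for $p$ slightly below $p_c$, the random word is
\[
\text{not seen if }\ \ve\le(p_c-p)^{C_0},\qquad\text{and seen if }\ (p_c-p)^{1/C_0}\le\ve\le\ve_0 .
\]
So a word can percolate more easily than the \emph{more} likely constant word, and replacing likely letters by unlikely ones can help. The theorem also covers $p=p_c$, and it has a counterpart without exceptional words, in the spirit of \cite{NTT}.

The mechanism is that a $0$ in the word lets the path jump from one critical cluster to another. The difficulty is timing: a jump must happen exactly when the word has a $0$, and every other $0$ must be read somewhere too. We prove that critical clusters can be glued together at a very sparse set of vertices, and that all long critical paths pass through many local patterns where they can be slowed down and made to read a short word. A renormalization then deals with the rare stretches of the word that do not fit this scheme.

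Our method works only near $p_c$ and, by symmetry, near $1-p_c$. It does not decide the case $p=\ve=\frac12$.

\subsection*{Previous results}

Benjamini and Kesten \cite{BK} proved that all words are seen on $\ZZ^d$ at $p=\frac12$ for $d\ge10$. This was extended in \cite{NTT} to $d\ge3$ and to the whole interval where both colors are supercritical, after a partial result in \cite{HLNS}. The close-packed square lattice is treated in \cite{KSZ2}. For long-range models, see \cite{CG} and the references there.

The closest earlier results concern the triangular lattice, where $p_c=\frac12$. There the alternating word is seen in an interval around $\frac12$ \cite{WA}. Kesten, Sidoravicius and Zhang \cite{KSZ1} proved that almost all words, and all non-constant periodic words, are seen at $p=\frac12$. At that point both colors are critical and Wierman's coupling loses nothing. On $\ZZ^2$ near $p_c$, the color $0$ is strictly subcritical, so that in the coupling each $0$ costs a constant factor. For $p>p_c$, it is noted in \cite{HLNS} that words with few $0$'s are seen as a consequence of \cite{KSV}.

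Several ideas are borrowed. Adjusting the length of a path by local detours comes from the ``outlets'' of \cite{HLNS}, and the use of seeds from \cite{NTT}. Lemma~\ref{lem:pattern} is a pattern theorem of the kind proved for geodesics in \cite{vdBK}. Its proof combines the idea of a diminishment \cite{AG}, a local comparison in the style of \cite{W90}, and an estimate in the style of \cite{FN}. Proposition~\ref{prop:sparse} is a quantitative enhancement result; see \cite{DHKS,BSSS} for related ones. Proposition~\ref{prop:renorm} is a variant of the results of \cite{KSV,HSST} on oriented percolation with bad layers, and its blocks of random length are inspired by \cite{BS}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects notation and classical facts. In Section~\ref{sec:main} we state Theorem~\ref{thm:strong} and deduce it from two propositions. The first, about reading words across a box, is proved in Section~\ref{sec:box}, using two inputs established in Sections~\ref{sec:pattern} and~\ref{sec:sparse}. The second is the renormalization, which occupies Section~\ref{sec:renorm}. Section~\ref{sec:open} lists open problems.

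\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Vertices in state $1$ are \emph{open}, and the others are \emph{closed}. Distances are measured in the supremum norm. A $*$-path may also use the diagonals of the faces. A finite word $w=(w_0,\dots,w_{n-1})$ is \emph{read from $x$ to $y$} in a region if a self-avoiding path $x=v_0\sim\dots\sim v_{n-1}=y$ in that region has $\omega_{v_i}=w_i$ for all $i$. We write $1^a$ for the word made of $a$ ones. The \emph{$M$-cells} are the squares $[iM,(i+1)M)\times[jM,(j+1)M)$, $i,j\in\ZZ$. Positive constants $c,C$ may change from line to line, and never depend on $\ve$.

\subsection{Measurability properties}\label{sec:meas}

By K\"onig's lemma, $\xi$ is seen from some vertex of a finite set $F$ as soon as each prefix of $\xi$ is read from some vertex of $F$. In particular, $\{(\omega,\xi):\xi\in S_\infty\}$ is measurable. For fixed $\xi$, we have $\PP_p(\xi\in S_\infty)\in\{0,1\}$ by ergodicity. The set of $\xi$ for which this probability is $1$ is mapped into itself by the shift. Hence, as in \cite{BK},
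\begin{equation}\label{eq:01}
(\PP_p\otimes\nu_\ve)(\xi\in S_\infty)\in\{0,1\}.
\end{equation}

\subsection{Planar estimates}

Besides Harris' inequality and Russo's formula, we use the following facts. The first three are classical \cite{Russo,Kesten}.
\begin{enumerate}
\item[(F1)] A rectangle has an open left-right crossing if and only if it has no closed top-bottom $*$-crossing.
\item[(F2)] At $p_c$, a rectangle of bounded aspect ratio is crossed lengthwise by an open path with probability at least $c$, and by a closed $*$-path with probability at least $c$. Consequently, there is $\alpha\in(0,1)$ such that an open path, or a closed $*$-path, goes from $0$ to distance $n$ with probability at most $Cn^{-\alpha}$.
\item[(F3)] For $p<p_c$, the size of the open cluster of $0$ has an exponential tail.
\item[(F4)] (The OSSS inequality \cite{OSSS}.) Let $\PP$ be a product measure on finitely many bits. If a randomized algorithm determines an event $\cA$, and reveals each bit with probability at most $\delta$, then $\PP(\cA)(1-\PP(\cA))\le\delta\sum_v\PP(v\text{ is pivotal for }\cA)$.
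\end{enumerate}
The exponent $\alpha$ is fixed from now on. The next lemma is a standard application of (F4).

\begin{lemma}\label{lem:infl}
Take at most $18$ rectangles with side lengths in $[L,3L]$, lying in $\ZZ^2$ or injectively projected to a torus. Let $\cA$ be the event that each of them has an open crossing in a prescribed direction. If $\PP$ is a product measure whose parameters are all $\ge p_c$, or all $\le p_c$, then
\[
\sum_v\PP(v\text{ is pivotal for }\cA)\ge cL^{\alpha}\,\PP(\cA)(1-\PP(\cA)).
\]
\end{lemma}

\begin{proof}
Suppose that the parameters are $\le p_c$. In each rectangle, pick uniformly a lattice line perpendicular to the prescribed direction, and explore the open clusters of the rectangle that meet it. This determines $\cA$. By (F2), a vertex at distance $r$ from the line is revealed with probability at most $C(r+1)^{-\alpha}$. Averaging over the line gives $\delta\le CL^{-\alpha}$. If the parameters are $\ge p_c$, use (F1) and explore closed $*$-clusters instead.
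\end{proof}

\section{Main result}\label{sec:main}

\subsection{Statement}

Let $\Xi^{\ve}$ be the set of words $1^{\ell_1}01^{\ell_2}0\cdots$ in which every $\ell_i$ is an even integer in $[1/\ve,2/\ve]$. For small $\ve$, this set has positive entropy and contains periodic words.

\begin{theorem}\label{thm:strong}
There exist $\ve_0>0$ and $C_0<\infty$ such that the following holds for all $\ve\in(0,\ve_0]$.
\begin{enumerate}
\item If $|p-p_c|\le\ve^{C_0}$, then $\PP_p\big(\nu_\ve(S_\infty)=1\big)=1$.
\item If $|p-p_c|\le\ve^{C_0}$, then $\PP_p$-a.s.\ there is a finite set of vertices from which all words of $\Xi^\ve$ are seen.
\item If $p\le p_c-\ve^{1/C_0}$, then $\PP_p\big(\nu_\ve(S_\infty)=0\big)=1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from part 1, with $p=p_c-\ve^{C_0}$ and $\ve$ small.

\subsection{Two auxiliary results}

We take $C_0:=300/\alpha$ and $J:=\lceil20000/\alpha\rceil$. Given $\ve$, let $L$ be the power of two in $[\ve^{-10/\alpha},2\ve^{-10/\alpha})$, and set
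\begin{equation}\label{eq:param}
H:=L^{10},\quad T:=L^{15},\quad D:=\lfloor L^{\alpha/4}\rfloor,\quad \lambda:=\lceil\ve^{-2}\rceil,\quad h:=2\lceil\log^2L\rceil,\quad A:=h^5 .
\end{equation}
\emph{Throughout, $\ve$ is assumed to be small enough}, so that $L$ is large. Note that $\ve^{C_0}\le L^{-25}$ and $\lambda\le2L^{\alpha/5}$.

\begin{description}
\item[Tame words:] A \emph{burst} of a word is a maximal set of positions of $0$'s in which consecutive elements differ by at most $A$. A $0$ is \emph{isolated} if it forms a burst by itself. A finite word is \emph{tame} if its length lies in $[T,2T)$ and
\begin{itemize}
\item it begins and ends with $1^A$;
\item each of its bursts has at most $J$ elements;
\item any $3\lambda$ consecutive letters contain two isolated $0$'s whose positions have different parities.
\end{itemize}

\item[Blocks:] A \emph{block} $\sB=(\cW,X)$ is a finite non-empty set $\cW$ of finite words, together with a \emph{width} $X\ge1$. Blocks are concatenated by concatenating their words in all possible ways and adding their widths. For $Y,I\subseteq\ZZ$, a height $y'$ is \emph{reached from $Y$ inside $I$} if there is $y\in Y$ such that every word of $\cW$ is read from $(0,y)$ to $(X-1,y')$ in $[0,X)\times I$. The next block then starts from $(X,y')$. Successive blocks use disjoint sets of columns, so the concatenated paths are self-avoiding.

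\item[Seeds:] A \emph{lane} is an interval $[jH,(j+1)H)$, and a \emph{seed} is a subset of a lane with at least $L^4$ elements. The \emph{attempt} of $\sB$ from a non-empty set $Y\subseteq[0,H)$ \emph{succeeds} if the heights reached from $Y$ inside $[-H,2H)$ include a seed in each of the three lanes of $[-H,2H)$. The \emph{quality} $q(\sB)$ is the minimum, over seeds $Y\subseteq[0,H)$, of the $\PP_p$-probability of success.
\end{description}

\begin{proposition}\label{prop:box}
Let $|p-p_c|\le L^{-25}$, and let $\cW$ be a non-empty set of tame words whose lengths have the same parity. The attempt of $(\cW,H)$ from any non-empty $Y\subseteq[0,H)$ succeeds with probability at least $L^{-3}$. If $Y$ is a seed, it succeeds with probability at least $1-L^{-3}$.
\end{proposition}

\begin{proposition}\label{prop:renorm}
There is an absolute constant $\delta_*>0$ with the following property. Let $\sB_1,\sB_2,\dots$ be i.i.d.\ blocks, independent of $\omega$, such that
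\begin{equation}\label{eq:crit}
\EE\big[q(\sB_1)^{-2}\,;\,q(\sB_1)<1-\delta_*\big]\le\delta_* .
\end{equation}
Then, with positive probability, every concatenation $w^1w^2\cdots$, with $w^i$ a word of $\sB_i$, is seen from some vertex of $\{0\}\times[0,H)$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:strong}}

\begin{proof}[Proof of part 2]
Let $\cW$ be the set of all tame words of even length. By Proposition~\ref{prop:box}, the deterministic block $(\cW,H)$ satisfies \eqref{eq:crit}. Every word of $\Xi^\ve$ is a concatenation of words of $\cW$. Indeed, its $0$'s are isolated and alternate in parity, and we can cut it at even positions, at distance more than $A$ from the $0$'s, into pieces with lengths in $[T,2T)$. So the event of part 2 has positive probability. It is measurable by Section~\ref{sec:meas} and translation invariant, hence has probability $1$.
\end{proof}

For part 1, we need to know the cost of a word that is not tame. Let
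\[
\kappa(w):=\min_{0\le y<H}\PP_p\big(w\text{ is read from }(0,y)\text{ to }\{H-1\}\times[0,H)\text{ in }[0,H)\times[-H,2H)\big).
\]
By Proposition~\ref{prop:box}, $\kappa(w)\ge L^{-3}$ for tame $w$.

\begin{lemma}\label{lem:surgery}
Let $|p-p_c|\le L^{-25}$. If two words $w,w'$ of the same length agree outside the positions $t_1<\dots<t_j$, then, with $t_0:=-1$,
\[
\kappa(w)\ge\kappa(w')\prod_{i=1}^jc\,(t_i-t_{i-1})^{-2}.
\]
\end{lemma}

\begin{proof}
Fix $y$. Given a configuration in the box in which $w'$ is read as required, select such a path $(v_t)$ and set the state of each $v_{t_i}$ to $w_{t_i}$. Now $w$ is read, and the probability of the configuration has been multiplied by at least $\min(p,1-p)^j$. The old configuration is determined by the new one and by $(v_{t_1},\dots,v_{t_j})$. There are at most $\prod_i9(t_i-t_{i-1})^2$ choices for these vertices.
\end{proof}

\begin{proof}[Proof of part 1]
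Let $\eta=(\eta_1,\eta_2,\dots)$ have law $\nu_\ve$. By \eqref{eq:01} and Fubini's theorem, it suffices to show that $1^A\eta$ is seen with positive probability. Put
\[
\sigma:=\min\{t\ge T:\eta_{t-2A+1}=\dots=\eta_t=1\},\qquad v:=1^A\eta_1\cdots\eta_{\sigma-A}.
\]
The word $v$ has length $\sigma$, and it begins and ends with $1^A$. What remains of $1^A\eta$ after $v$ is an independent copy of $1^A\eta$. Iterating, we write $1^A\eta$ as a concatenation of i.i.d.\ copies of $v$, which we call \emph{phrases}.

Let $m:=\lfloor\sigma/T\rfloor$. Cut $v$ into $m$ \emph{pieces} with lengths in $[T,2T)$, and give $v$ the width $mH$. Let $\Gamma$ be the product of $1/\kappa$ over the pieces. From any height in $[0,H)$, the phrase $v$ reaches some height in $[0,H)$, inside $[-H,2H)$, with probability at least $1/\Gamma$.

\medskip\noindent\emph{Step 1: taming the pieces.} Divide $\eta$ into consecutive \emph{windows} of $\lambda$ letters. A window is \emph{barren} unless it contains two copies of $1^A01^A$ whose $0$'s have positions of different parities. Each stretch of $2A+2$ letters contains a copy of prescribed parity with probability at least $\ve/2$. So the windows are barren independently, with probability at most $\exp(-\ve^{-1/2})$. Call a burst \emph{large} if it has more than $J$ elements.

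We modify $v$ in three stages. First, replace the $0$'s of all large bursts by $1$'s. Next, overwrite the first $3A+2$ letters of each barren window contained in $v$ by $1^A01^A01^A$ (recall that $A$ is even). Finally, overwrite by $1$'s the $A$ letters on each side of each of the $m-1$ cuts. All pieces are now tame, because any $3\lambda$ consecutive letters of a piece contain a window that is untouched by the last stage.

Apply Lemma~\ref{lem:surgery} to each piece. Each position involved costs a factor at most $T^3$. A $0$ of a large burst, other than its first, costs at most $A^3$. Since $T^{12A}\le e^{A^2}$, we obtain
\begin{equation}\label{eq:Gamma}
\Gamma\le L^{3m}\,e^{A^2(m-1+\beta)}\prod_{\text{large bursts }b}T^3A^{3|b|},
\end{equation}
where $\beta$ is the number of barren windows contained in $v$.

\medskip\noindent\emph{Step 2: moments.} On $\{m=k\}$, only the first $(k+1)T$ letters of $\eta$ are involved. Let $\beta_k$ be the number of barren windows among these letters. Then
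\[
\EE\big[e^{16A^2\beta_k}\big]\le\exp\big((k+1)Te^{16A^2-\ve^{-1/2}}\big)\le e^{k+1}.
\]
A \emph{chain} is a set of more than $J$ positions in $[1,(k+1)T]$ whose consecutive elements differ by at most $A$. Let $U_k$ be the sum of $\prod_b(T^3A^{3|b|})^{16}$ over all families of disjoint chains $b$ on which $\eta$ vanishes, including the empty family. We have $\ve A^{49}\le L^{-\alpha/20}$, so the choice of $J$ gives
\[
\EE[U_k]\le\exp\Big((k+1)T^{49}\sum_{j>J}(\ve A^{49})^j\Big)\le e^{k+1}.
\]
If $m\ge k$, then every interval of $2A$ positions in $[T,kT)$ contains a $0$. Hence $\PP(m\ge k)\le e^{-(k-1)\sqrt T}$. By \eqref{eq:Gamma} and H\"older's inequality with exponents $(2,4,4)$,
\[
\EE[\Gamma^4]\le\sum_{k\ge1}L^{12k}e^{4A^2(k-1)}\,e^{-(k-1)\sqrt T/2}\,e^{(k+1)/2}\le CL^{12}.
\]
The phrase $v$ is tame if $m=1$, $\beta=0$ and there is no large burst. Therefore
\[
\PP(v\text{ is not tame})\le e^{-\sqrt T}+2Te^{-\ve^{-1/2}}+2T(\ve A)^J\le L^{-30},
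\]
and the Cauchy--Schwarz inequality yields $\EE[\Gamma^2;\,v\text{ is not tame}]\le CL^{-9}$.

\medskip\noindent\emph{Step 3: blocks.} Concatenate phrases up to and including the first tame one, and repeat. This gives i.i.d.\ blocks, each consisting of a single word. If the first phrase of a block is tame, then $q\ge1-L^{-3}$. If the block begins with $j\ge1$ phrases that are not tame, with costs $\Gamma_1,\dots,\Gamma_j$, then $q\ge L^{-3}(\Gamma_1\cdots\Gamma_j)^{-1}$ by the first bound of Proposition~\ref{prop:box}. Thus
\[
\EE\big[q^{-2};\,q<1-L^{-3}\big]\le L^6\sum_{j\ge1}(CL^{-9})^j\le CL^{-3}.
\]
So \eqref{eq:crit} holds, and Proposition~\ref{prop:renorm} completes the proof.
\end{proof}

\begin{proof}[Proof of part 3]
Let $R:=\lceil\ve^{-1/3}\rceil$, so that $p\le p_c-R^{-\alpha/2}$. Let $f(s)$ be the $\PP_s$-probability of an open crossing of an $R\times3R$ rectangle in the short direction. By (F1) and (F2), $f(p_c)\le1-c$. By Lemma~\ref{lem:infl}, $f'\ge cR^\alpha f(1-f)$ below $p_c$. Hence $f(p)\le C\exp(-cR^{\alpha/2})$.

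An open self-avoiding path with $n>9R^2$ vertices meets a connected set of at least $n/R^2$ $R$-cells. It joins each of them to the outside of the concentric square of side $3R$, an event of probability at most $4f(p)$. Among $k$ such events, at least $k/9$ are independent, and there are at most $C^k$ connected sets of $k$ cells containing a given cell. So such a path starts from a given vertex with probability at most $e^{-n/R^2}$.

Take $n:=\lceil(\log t)/(4\ve)\rceil$ and let $t\to\infty$. Since $(1-\ve)^n\ge ct^{-1/2}$, the first $t$ letters of the random word contain $1^n$ with probability tending to $1$. If they do, and the word is seen from $0$, then an open self-avoiding path with $n$ vertices starts within distance $t$ of $0$. This has probability at most $(2t+1)^2e^{-n/R^2}$, which tends to $0$. Hence the word is almost surely not seen from $0$, nor from any other vertex.
\end{proof}

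\section{Proof of Proposition \ref{prop:box}}\label{sec:box}

\subsection{Stations and defects}

Let $r\ge1$ and $M:=2^{r+12}$. Consider the following pattern on $[0,M)^2$. In the rectangle $[\frac M2,\frac M2+r)\times[\frac M4,\frac M4+2^{r+1})$, each word of length $r$ is written on two consecutive rows. All other vertices are open. An $M$-cell is an \emph{$r$-station} if $\omega$ agrees there with the translated pattern, except possibly at the four corners.

The \emph{boundary} of a cell consists of its vertices with a neighbor outside it. Any two boundary vertices of a station are joined, inside it, by a path of at most $4M$ steps whose interior vertices are open.

\begin{lemma}\label{lem:station}
Let $x\ne y$ be open boundary vertices of an $r$-station, and let $u\in\{0,1\}^r$. Let $a,a'\in[10M,60M]$ be integers with $a+r+a'-1\equiv\|x-y\|_1\pmod2$. Then $1^au1^{a'}$ is read from $x$ to $y$ inside the station.
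\end{lemma}

\begin{proof}
The open vertices of the two outermost layers of the cell form a $2$-connected graph with fewer than $8M$ vertices. By Menger's theorem, it contains disjoint paths linking $\{x,y\}$ to $\{(1,\frac M2),(M-2,\frac M2)\}$. Exchanging $x$ with $y$ and reversing the word if necessary, we may assume that $x$ is linked to $(1,\frac M2)$.

We continue across the open rectangle $[2,\frac M2)\times[2,M-2)$, then along a row spelling $u$, then across the open rectangle $[\frac M2+r,M-2)\times[2,M-2)$. In a rectangle with $k$ columns, we use a path that visits the columns in order, entering column $i$ at height $y_{i-1}$ and leaving it at height $y_i$. It has $k+\sum_i|y_i-y_{i-1}|$ vertices. Changing an intermediate $y_i$ by one changes this number by $0$ or $\pm2$. As $M/4\le k\le M$, all values in $[2M,60M]$ of the correct parity are attained. One of the two rows spelling $u$ gives the correct parity in the left rectangle. The parity in the right rectangle is then correct because $\ZZ^2$ is bipartite.
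\end{proof}

A path \emph{uses} a station if it contains at least two of its vertices. Given $r$ and $b$, a vertex of a path $\gamma$ is \emph{$(r,b)$-remote} if it lies on a subpath of $\gamma$ with $b$ vertices that uses no $r$-station. The next two results are proved in Sections~\ref{sec:pattern} and~\ref{sec:sparse}.

\begin{lemma}\label{lem:pattern}
For every $r$ and every sufficiently large $b$, there is $c>0$ such that the following holds for all $n\ge b^4$ and $x\in\ZZ^2$. With $\PP_{p_c}$-probability at least $1-e^{-cn}$, every open self-avoiding path from $x$ with $n$ vertices has at most $n/b^3$ vertices that are $(r,b)$-remote.
\end{lemma}

A \emph{domino} is the union of two adjacent $L$-cells. A set is \emph{$D$-separated} if its points are at mutual distances larger than $D$.

\begin{proposition}\label{prop:sparse}
There is a deterministic $D$-separated set $Z\subseteq\ZZ^2$ such that each domino is crossed lengthwise by a path whose closed vertices all lie in $Z$, with $\PP_{p_c}$-probability at least $1-\exp(-L^{\alpha/3})$.
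\end{proposition}

We need $J$ \emph{types} of stations. Put $g_0:=1$, and define successively for $i=1,\dots,J$
\[
r_i:=Jg_{i-1}+1,\qquad M_i:=2^{r_i+12},\qquad b_i\ge100\max(M_i,J),\qquad g_i:=10b_i^2,
\]
where $b_i$ is an integer large enough for Lemma~\ref{lem:pattern} with $r=r_i$. These are constants. We may therefore assume that $h$ is much larger than all of them, and that each $M_i$ divides $L$.

\subsection{Reading a tame word along a path}

A self-avoiding path $\pi=(\pi_0,\dots,\pi_\ell)$ is \emph{regular} if it has the following properties.
\begin{itemize}
\item[(R1)] Its endpoints are open. The indices of its closed vertices, together with $0$ and $\ell$, are more than $D$ apart.
\item[(R2)] If $\pi$ meets an $r_i$-station, then its first and last vertices in the station lie on the boundary, and their indices differ by at most $4M_i$.
\item[(R3)] For each $i$, every open subpath with $h$ vertices has at most $h/b_i^3$ vertices that are $(r_i,b_i)$-remote.
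\end{itemize}

\begin{lemma}\label{lem:read}
Let $\pi$ be regular, and let $w$ be a tame word of length $n$, with $n-1\equiv\ell\pmod 2$ and $(n-1)/\ell-1\in[h^{-3},2h^{-3}]$. Then $w$ is read from $\pi_0$ to $\pi_\ell$, in the union of $\pi$ and the stations that it meets.
\end{lemma}

\begin{proof}
Suppose that $\pi$ uses an $r$-station of side $M$, and put $K:=32M$. Let $s<s'$ be the first and last indices at which $\pi$ is in the station. We call $s$ a \emph{stop} and $[s,s']$ its \emph{interval}. Assume that $\pi_s$ and $\pi_{s'}$ are open. By (R2) and Lemma~\ref{lem:station}, for any even $\Delta\in[K,2K]$ and any $u\in\{0,1\}^r$, we can replace $(\pi_s,\dots,\pi_{s'})$ by a \emph{detour} inside the station which is $\Delta$ steps longer and reads $1^{20M}u1\cdots1$. A detour has at most $68M$ steps. Every even $\Delta\ge K$ is a sum of at most $\Delta/K$ even integers in $[K,2K]$.

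Any two stations are nested or disjoint, since they are dyadic cells. So stops with disjoint intervals belong to disjoint stations, and making detours at all of them leaves the path self-avoiding. The \emph{delay} at an index of $\pi$ is the number of extra steps made before it.

\medskip\noindent\emph{Step 1: the closed vertices.} For each closed vertex $\pi_s$, choose an isolated $0$ of $w$ at a position $t\equiv s\pmod2$ in $[\frac{n-1}{\ell}s,\frac{n-1}{\ell}s+3\lambda]$. We will read this letter at $\pi_s$. Cut $\pi$ and $w$ at these places. By (R1), and since $3\lambda/D\le h^{-3}/2$, it suffices to treat the following situation, after relabeling. The path $(\pi_0,\dots,\pi_\ell)$ is open except possibly at its ends. The word $(w_0,\dots,w_N)$ agrees with it at both ends, and its other $0$'s lie in $[A,N-A]$, in bursts of at most $J$ elements. Moreover, $N\ge D$, $N-\ell$ is even, and
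\[
\rho:=\frac{N-\ell}{N}\in\big[\tfrac14h^{-3},\,3h^{-3}\big].
\]
We will keep the delay close to $\rho t$ while reading the letter $w_t$.

\medskip\noindent\emph{Step 2: reading one burst.} A burst has at most $J-1$ gaps between consecutive $0$'s. So there is $i\le J$ such that no gap lies in $(g_{i-1},g_i]$. We use stations of type $i$, and drop the index $i$ from $r$, $M$, $b$ and $g$. Split the burst into \emph{groups} at the gaps larger than $g$. Each group spans at most $r-1$ letters. Let $t_1<\dots<t_m$ be the first positions of the groups, and put
\[
x_0:=\lfloor(1-\rho)t_1\rfloor,\qquad I_k:=x_0+(t_k-t_1)+[0,h).
\]
We reserve the indices $[x_0,x_0+t_m-t_1+h)$ for this burst. Step 3 shows that these ranges are disjoint for different bursts, and far from $0$ and $\ell$.

Apply (R3) to the subpaths indexed by the $I_k$. There is $x\in x_0+[h/4,3h/4]$ such that, for every $k$, no remote index of $I_k$ is within distance $10b^2$ of $x+t_k-t_1$. Indeed, at most $J\cdot21b^2\cdot h/b^3\le h/4$ values of $x$ are excluded. Put $y_k:=x+t_k-t_1-4bk$. For each $0\le j\le b$, the index $y_k+3bj$ is not remote, so the $b$ vertices starting there use a station. By (R2), there is a stop $s_{k,j}$ at distance less than $b$ from $y_k+3bj$. Since $y_{k+1}-y_k>10b^2-4b$, these stops occur in lexicographic order and have disjoint intervals, all within the reserved range.

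Let $d_k$ be the even number among $t_k-20M-s_{k,0}$ and $t_k-20M-s_{k,0}-1$. Then
\[
d_{k+1}-d_k\in[2b-1,6b+1]\subseteq[K,bK].
\]
Suppose that we arrive at $s_{k,0}$ with delay $d_k$. The $k$-th group then begins $20M$ or $20M+1$ letters later, and no other $0$ is within $70M$ letters of $t_k$. So a detour at $s_{k,0}$ can read this group. If $k<m$, we add a total delay of exactly $d_{k+1}-d_k$, using this detour and, if necessary, open detours at $s_{k,1},s_{k,2},\dots$ We then arrive at $s_{k+1,0}$ with delay $d_{k+1}$. At $s_{m,0}$, we add the delay $K$.

In summary, if we enter the reserved range with the even delay $d_1$, then we read the whole burst and leave with the even delay $d_m+K$. Both delays are within $h$ of $\rho t_1$.

\medskip\noindent\emph{Step 3: between bursts.} Treat the positions $0$ and $N$ as two additional bursts. They have the reserved indices $0$ and $\ell$, and the prescribed delays $0$ and $N-\ell=\rho N$. Consider two consecutive bursts, starting at $t<t'$. Let $G\ge A=h^5$ be the distance from the end of the first to $t'$. Then $G\le t'-t\le(J+1)G$. The number of indices between the two reserved ranges is at least
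\[
G-\rho(t'-t)-2h\ge G/2 .
\]
On these indices we must add an even delay $\Delta$, with $|\Delta-\rho(t'-t)|\le2h$. It follows that $32M_1\le\Delta\le G/h^2$.

By (R3), any $h$ consecutive vertices there use an $r_1$-station. Taking every third run of $h$ indices, we find at least $G/(10h)$ stops whose intervals are disjoint and lie between the reserved ranges. This is more than enough to add the delay $\Delta$ by open detours. The resulting path reads $w$.
\end{proof}

\subsection{Construction of a regular path}

\begin{proof}[Proof of Proposition \ref{prop:box}]
Let $Q:=[0,H)\times[-H,2H)$, and number its columns of $L$-cells from $0$ to $H/L-1$. The \emph{inner} columns are all but the first and the last. A vertex is \emph{admissible} if it is open, or if it belongs to $Z$ and to an inner column.

A height $y$ is an \emph{entry} if $(0,y)$ is joined to the line $\{2L\}\times\ZZ$ by an open path in $Q$. A height $y'$ is an \emph{exit} if $(H-1,y')$ is joined to $\{H-2L-1\}\times\ZZ$ by an open path in $Q$. Let $\mathcal G$ be the event that
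\begin{itemize}
\item[(G1)] each domino contained in the inner columns of $Q$ has an admissible lengthwise crossing;
\item[(G2)] for each $i$, every open self-avoiding path in $Q$ with $h$ vertices has at most $h/b_i^3$ vertices that are $(r_i,b_i)$-remote;
\item[(G3)] each of the three lanes contains at least $L^4$ exits of each parity.
\end{itemize}

\noindent\emph{Probabilities.} We first work at $p_c$. By (F2) and a union bound over the starting point of a crossing, $(0,y)$ is joined to $\{2L\}\times\ZZ$ by an open path in $[0,2L]\times[y-L,y+L]$ with probability at least $c/L\ge L^{-2}$. These events are independent for heights $3L$ apart. So a seed in $[0,H)$ contains an entry with probability at least $1-e^{-L/3}$. In the same way, (G3) fails with probability at most $e^{-L}$. Together with Proposition~\ref{prop:sparse} and Lemma~\ref{lem:pattern}, this gives $\PP_{p_c}(\mathcal G^c)\le L^{-4}$.

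On $Q$, the total variation distance between $\PP_p$ and $\PP_{p_c}$ is at most $3H^2L^{-25}=3L^{-5}$. Hence the event that $\mathcal G$ occurs and $Y$ contains an entry satisfies the two lower bounds in the proposition. It remains to prove the following deterministic claim.

\begin{quote}
On $\mathcal G$, let $y$ be an entry, $y'$ an exit, and $w$ a tame word of length $n$, with $n-1\equiv H-1+y-y'\pmod2$. Then $w$ is read from $(0,y)$ to $(H-1,y')$ in $Q$.
\end{quote}

\noindent\emph{Adjusting the length.} By (G1), each inner column contains an admissible top-bottom crossing of $Q$, which we call its \emph{spine}. Also, each horizontal row of inner cells contains an admissible left-right crossing, which meets the spines of the columns that it traverses. The entry is joined to the first spine within the first two columns, and the exit is joined to the last spine within the last two.

For $1\le k\le H/(4L)$, the $k$-th \emph{wall} is the column $2k$, deprived of its top cell if $k$ is odd and of its bottom cell if $k$ is even. Let $Q_k$ be $Q$ with the first $k$ walls removed. Let $\ell_k$ be the length of a shortest admissible path from $(0,y)$ to $(H-1,y')$ in $Q_k$. Counting the vertices in the columns and the row used, we get $\ell_0\le13HL$. We also have
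\[
\ell_{k+1}\le\ell_k+10HL .
\]
To see this, follow a shortest path in $Q_k$ until it meets the spine of column $2k+1$, which happens before it enters column $2k+2$. Then follow this spine, a horizontal crossing through the opening of the next wall, the last spine, and the path to the exit.

For $k=H/(4L)$, a path must travel up and down between all the openings, so $\ell_k\ge H^2/(4L)>2T$. The interval
\[
\Big[\frac{n-1}{1+2h^{-3}},\ \frac{n-1}{1+h^{-3}}\Big]
\]
lies between $13HL$ and $2T$, and its length is at least $Th^{-3}/4>10HL$. Hence it contains some $\ell_k$.

Let $\pi$ be a shortest admissible path in this $Q_k$. It satisfies (R1), because its closed vertices lie in $Z$ and in the inner columns. It satisfies (R3) by (G2). A station that meets $\pi$ is contained in $Q_k$, and $\pi$ has its first and last vertices there on the boundary. These two vertices are joined inside the station by an admissible path of at most $4M_i$ steps, so (R2) follows from the minimality of $\pi$. Finally, $\ell_k\equiv n-1\pmod2$. Lemma~\ref{lem:read} now gives the claim.
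\end{proof}

\section{Proof of the pattern lemma}\label{sec:pattern}

The idea is that critical percolation becomes subcritical when the stations are forbidden.

\begin{proof}[Proof of Lemma \ref{lem:pattern}]
Fix $r$ and $M$. We couple $\omega\sim\PP_{p_c}$ with a subcritical configuration $\omega''$, in two steps.

\medskip\noindent\emph{Step 1: vertices other than corners.} Let $\mu$ and $\mu'$ be the product measures with parameters $p_c$ and $p_c-\delta$ on an $M$-cell without its corners. Let $\tau_*$ be the station pattern. For small $\delta>0$, their total variation distance is at most $M^2\delta\le\mu'(\tau_*)$. We couple them as follows. For $\tau\ne\tau_*$, give the masses
\[
\min(\mu,\mu')(\tau),\qquad(\mu-\mu')^+(\tau),\qquad(\mu'-\mu)^+(\tau)
\]
to the pairs $(\tau,\tau)$, $(\tau,\tau_*)$ and $(\tau_*,\tau)$, respectively. Give the remaining mass, which is $\mu'(\tau_*)-\sum_{\tau\ne\tau_*}(\mu-\mu')^+(\tau)\ge0$, to $(\tau_*,\tau_*)$.

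Do this independently in all cells, and leave the corners unchanged. We obtain a product configuration $\omega'$, with parameter $p_c$ at the corners and $p_c-\delta$ elsewhere. In each cell, either $\omega=\omega'$, or the cell is a station for $\omega$ or for $\omega'$.

\medskip\noindent\emph{Step 2: corners.} The corners form $2\times2$ squares, each surrounded by a ring of $12$ vertices. For two configurations on such a $4\times4$ square, write $\tau\preceq\tau'$ if $\tau\le\tau'$ or if the ring is open in $\tau'$. This is a preorder. Let $E$ be an increasing set for it, neither empty nor full. Then $E$ contains all configurations with an open ring, and does not contain the closed configuration.

Let $p':=p_c-\delta'$, with $0<\delta'\le\delta/2$. Raising the parameter of the ring from $p_c-\delta$ to $p'$ increases the probability of $E$ by at least $(\delta/2)^{12}(1-p_c)^4$. Lowering the parameter of the four corners from $p_c$ to $p'$ decreases it by at most $4\delta'$. We choose $\delta'$ so small that the gain exceeds the loss. By Strassen's theorem \cite{Strassen}, the two laws can then be coupled so as to respect $\preceq$. This gives $\omega''\sim\PP_{p'}$ with $\omega'\preceq\omega''$ on each of these squares, and $\omega'\le\omega''$ elsewhere.

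\medskip\noindent\emph{Step 3: paths that use no station.} Let $\gamma$ be an $\omega$-open self-avoiding path with $b\ge3$ vertices that uses no station of $\omega$. Remove its two endpoints. A remaining vertex that lies in a station of $\omega$ has two neighbors outside that station. It is therefore a corner, and is $\omega'$-open.

In each other cell that is a station for $\omega'$ and meets the path, replace the path by the $\omega'$-open vertices of the two outermost layers. These form a connected set containing all the $\omega$-open boundary vertices. We obtain an $\omega'$-open connected set. In this set, replace each group of corners whose ring is $\omega''$-open by that ring. This shows that there is an $\omega''$-open cluster within distance $2M$ of every vertex of $\gamma$. It has at least $b':=b/(4M+1)^2$ vertices.

\medskip\noindent\emph{Step 4: counting.} For a finite set $V$, let $\Sigma(V)$ be the total size of the $\omega''$-clusters that meet $V$ and have at least $b'$ vertices. Explore the clusters meeting $V$ one after another. Given the past, the size of each new cluster is dominated by that of the cluster $\mathcal C$ of $0$. By (F3), there is $\theta>0$, independent of $b$, such that
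\[
\EE\big[e^{\theta\Sigma(V)}\big]\le\big(1+\EE[e^{\theta|\mathcal C|};|\mathcal C|\ge b']\big)^{|V|}\le\exp\big(Ce^{-cb}|V|\big).
\]
Now let $\gamma$ be an open self-avoiding path from $x$ with $n\ge b^4$ vertices. Let $V$ be the union of the $b^4$-cells that meet its $2M$-neighborhood. This is a connected union of at most $Cn/b^4$ cells, containing $x$. So $|V|\le Cnb^4$, and there are at most $e^{Cn/b^4}$ possible sets $V$. By Step 3, $\gamma$ has at most $(4M+1)^2\Sigma(V)$ remote vertices. The probability that some $\gamma$ has more than $n/b^3$ of them is thus at most
\[
\exp\big(Cn/b^4+Cnb^4e^{-cb}-cn/b^3\big).
\]
Here $c$ and $C$ do not depend on $b$, and the lemma follows for large $b$.
\end{proof}

\section{Crossings with sparse defects}\label{sec:sparse}

We take the \emph{best} separated set of defects. Its optimality forces the influences of all vertices to be controlled by those of the defects.

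\begin{proof}[Proof of Proposition \ref{prop:sparse}]
We work on the torus $(\ZZ/3L\ZZ)^2$. Let $\cA$ be the event that all of its $18$ dominoes have open lengthwise crossings. Put $p_1:=(1+p_c)/2$. For $s\in[p_c,p_1]$ and a $D$-separated subset $Z$ of the torus, let $F(Z,s)$ be the probability of $\cA$ when the parameter is $s$ on $Z$ and $p_c$ elsewhere. Set
\[
\Psi(s):=\max_ZF(Z,s).
\]
By (F2) and Harris' inequality, $\Psi(p_c)\ge c$.

Fix $s>p_c$ and a maximizer $Z$, and let $I_v$ be the probability that $v$ is pivotal for $\cA$ under the corresponding measure. Let $N(v)$ be the set of points of $Z$ within distance $D$ of $v$. It has at most four elements. We claim that
\begin{equation}\label{eq:swap}
I_v\le C\sum_{z\in N(v)}I_z .
\end{equation}
This is trivial for $v\in Z$. For $v\notin Z$, the set $Z':=(Z\setminus N(v))\cup\{v\}$ is $D$-separated. Pass from $Z$ to $Z'$ by raising the parameter at $v$, and then lowering it at the points of $N(v)$ one at a time. The first change adds $(s-p_c)I_v$ to the probability of $\cA$. Every intermediate measure has density at most $C:=(1-p_1)^{-5}$ with respect to the initial one. So lowering the parameter at $z$ subtracts at most $C(s-p_c)I_z$. Since $F(Z',s)\le F(Z,s)$, we get \eqref{eq:swap}.

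Summing \eqref{eq:swap} over $v$ and using Russo's formula,
\[
\sum_vI_v\le C(2D+1)^2\sum_{z\in Z}I_z\le CL^{\alpha/2}\,\partial_sF(Z,s).
\]
The function $\Psi$ is a maximum of finitely many polynomials, so $\Psi'(s)=\partial_sF(Z,s)$ for all but finitely many $s$. By Lemma~\ref{lem:infl},
\[
\Psi'\ge cL^{\alpha/2}\,\Psi(1-\Psi).
\]
Integrating gives $1-\Psi(p_1)\le C\exp(-cL^{\alpha/2})$. Take a maximizer at $s=p_1$ and extend it periodically to $\ZZ^2$. The extension is $D$-separated, and declaring all its vertices open can only increase the crossing probabilities.
\end{proof}

\section{Renormalization with bad blocks}\label{sec:renorm}

\begin{proof}[Proof of Proposition \ref{prop:renorm}]
Let $W_0$ be a large multiple of $12$, and put
\[
W_k:=2^kW_0,\qquad u_k:=W_k^{-10},\qquad\delta_*:=u_0.
\]
The $0$-lanes, $0$-seeds and $0$-blocks are the lanes, the seeds and the blocks $\sB_i$. Higher levels are defined inductively.
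\begin{itemize}
\item The \emph{$(k+1)$-lanes} partition $\ZZ$ into unions of $W_k$ consecutive $k$-lanes.
\item A \emph{$(k+1)$-seed} is a subset of a $(k+1)$-lane that contains a $k$-seed in at least half of its $k$-lanes.
\item Attempts, success and the quality $q_k$ of a $k$-block are defined as before, with $k$-lanes and $k$-seeds. A $k$-block is \emph{good} if $q_k\ge1-u_k$, and \emph{bad} otherwise.
\item A \emph{$(k+1)$-block} is formed by concatenating $k$-blocks until $10W_k$ consecutive good ones have appeared.
\end{itemize}
At each level, the blocks are i.i.d. We prove by induction that
\begin{equation}\label{eq:ind}
\delta_k:=\EE\big[q_k^{-2};\text{ the $k$-block is bad}\big]\le W_k^{-2}.
\end{equation}
For $k=0$, this follows from \eqref{eq:crit}. Assume it for $k$, and write $W=W_k$ and $u=u_k$.

\medskip\noindent\emph{The exploration.} Fix a $(k+1)$-block $\sB$ and a $(k+1)$-seed. The lane of this seed and its two neighbors contain $3W$ $k$-lanes. Call a $k$-lane \emph{occupied} if we currently hold a $k$-seed in it. We process the $k$-blocks of $\sB$ in order. At each step, we make an attempt from every occupied $k$-lane, except the two extreme ones. A successful attempt makes its lane and the two adjacent lanes occupied at the next step. When a lane receives several seeds, it keeps the one from its own attempt if there is one, and chooses by a fixed rule otherwise.

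Given the past, each attempt succeeds with probability at least the quality of the current $k$-block. Attempts from lanes whose indices differ by at least $3$ are conditionally independent, because they use disjoint regions.

\medskip\noindent\emph{Crossing the bad blocks.} Suppose that $\sB$ contains $j\ge0$ bad $k$-blocks, with qualities $q^{(1)},\dots,q^{(j)}$. Each of them is directly preceded by a run of fewer than $10W$ good blocks. Initially, there are $N:=W/6$ occupied $k$-lanes in the central $(k+1)$-lane at mutual distances at least $3$. Follow each of them through its own attempts, up to and including the last bad block. Since $(1-u)^{10W}\ge\frac12$, these lanes survive independently, each with probability at least
\[
s:=2^{-j}q^{(1)}\cdots q^{(j)} .
\]

\noindent\emph{Regrowth.} The last $10W$ steps use good blocks, and involve at most $30W^2$ attempts. If one of the $N$ lanes has survived, then with probability at least $1-30W^2u\ge\frac12$ none of these attempts fails, and all lanes become occupied. Hence
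\begin{equation}\label{eq:low}
q_{k+1}(\sB)\ge\tfrac12\big(1-(1-s)^N\big)\ge\tfrac14\min(1,Ns).
\end{equation}

Now suppose that two of the $N$ lanes have survived. Except on an event of probability at most $(30W^2)^2u^2$, all failures among the last $10W$ steps occur at one single step, within three consecutive lanes. If this step is among the first $5W$, then one of the two lanes is unaffected, and it later spreads to all lanes. Otherwise, all lanes are occupied before this step, and at most five are unoccupied from then on. In both cases, the attempt of $\sB$ succeeds. Splitting the $N$ lanes into two halves, we get
\[
1-q_{k+1}(\sB)\le2e^{-Ns/2}+900W^{-16}.
\]
So $\sB$ is good whenever $Ns\ge24\log W$, and in particular when $j=0$. If $\sB$ is bad, it follows from \eqref{eq:low} that $q_{k+1}(\sB)\ge Ws/(576\log W)$.

There are at most $(10W)^j$ choices for the positions of the bad $k$-blocks. Since $40W\delta_k\le\frac12$,
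\[
\delta_{k+1}\le\Big(\frac{576\log W}{W}\Big)^2\sum_{j\ge1}(40W\delta_k)^j\le\frac{C\log^2W}{W}\,\delta_k\le\frac{\delta_k}4
\]
for $W_0$ large. This proves \eqref{eq:ind}.

\medskip\noindent\emph{Conclusion.} A $k$-block is bad with probability at most $\delta_k$. So, with probability at least $1-\sum_k10/W_k>0$, the first $10W_k$ $k$-blocks are good for every $k$. Fix a sequence of blocks with this property. Its first $(k+1)$-block consists exactly of its first $10W_k$ $k$-blocks.

Start from the seed $[0,H)$. With probability at least $1-u_0$, we hold a $0$-seed after the first $0$-block. Suppose that we hold a $k$-seed after the first $k$-block, and run the exploration through the next $10W_k-1$ $k$-blocks. With conditional probability at least $1-30W_k^2u_k$, no attempt fails, and we hold a $(k+1)$-seed after the first $(k+1)$-block. The product of all these probabilities is positive. On the resulting event, every word of the first $k$-block is read from $\{0\}\times[0,H)$, for every $k$. K\"onig's lemma completes the proof.
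\end{proof}

\section{Open problems}\label{sec:open}

Our proof needs a large correlation length, and it says nothing about the symmetric point.

\begin{problem}
Is the uniform random word seen on $\ZZ^2$ at $p=\frac12$? Is there at least one fixed word that is almost surely seen there?
\end{problem}

The expected number of self-avoiding paths from the origin that read a given word grows exponentially at $p=\frac12$, because the connective constant exceeds $2$. So there is no first moment obstruction.

\begin{problem}
For $p<p_c$, let $\ve_c(p)$ be the infimum of the values of $\ve$ for which $\nu_\ve$-almost every word is seen. By Theorem~\ref{thm:strong}, $(p_c-p)^{C_0}\le\ve_c(p)\le(p_c-p)^{1/C_0}$ for $p$ close to $p_c$. Does $\log\ve_c(p)/\log(p_c-p)$ converge as $p\uparrow p_c$, and can the limit be expressed through the critical exponents of planar percolation?
\end{problem}

Finally, it is not clear what should replace part I.(b) of the classification conjecture. Our construction relies on paths of different lengths between the same endpoints, which trees do not have. It would be interesting to know on which transitive graphs some word percolates strictly before both colors.

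\end{document}
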